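\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\blacksquare$}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Universality of the power spectrum\\ for Wigner matrices and $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the power spectrum law obtained by Riser and Kanzieper for the circular unitary ensemble is universal. The power spectrum of unfolded eigenvalues converges for Wigner matrices, for circular $\beta$-ensembles, and for regular one-cut $\beta$-ensembles on the line, with any $\beta>0$. The limit is an integral of the characteristic function of the ${\rm Sine}_\beta$ counting function. The result holds at all nonzero frequencies, including the Nyquist frequency. For Wigner matrices, neither smoothness nor moment matching is required, and Bernoulli entries are allowed.
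\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

An ordered spectrum can be read as a time series in which the label of a level is the time. The Fourier analysis of this series goes back to Odlyzko's work on the Riemann zeros \cite{Od}, and it became a common diagnostic of quantum chaos after Ref.~\cite{Rel}.

\begin{definition}
Let $\lambda_1\le\dots\le\lambda_N$ be random levels with limiting density $\rho$, and let $x_j=N\int_{-\infty}^{\lambda_j}\rho$ be the unfolded levels. Their \emph{power spectrum} is
\begin{equation}
S_N(\omega)=\frac1N\sum_{j,k=1}^N\Cov(x_j,x_k)\,e^{i\omega(j-k)},\qquad 0\le\omega\le\pi .
\end{equation}
\fin
\end{definition}

Building on Ref.~\cite{ROK}, Riser and Kanzieper \cite{RK} determined $\lim S_N(\omega)$ for the circular unitary ensemble (CUE) and $0<\omega<\pi$. They expressed it through a fifth Painlev\'e transcendent, or equivalently through the ${\rm Sine}_2$ process. They observed the same law numerically in the Gaussian unitary ensemble (GUE), and left its universality as an open problem. Forrester and Witte \cite{FW} extended the theory to the circular orthogonal and symplectic ensembles, and studied the limiting expression at small frequencies for general $\beta$. Related recent work concerns finite-size corrections on the circle \cite{FS} and sum rules for spacing covariances \cite{TRK}. We know of no earlier proof of convergence for the GUE or for any other Hermitian ensemble.

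Universality of $S_N$ is not a consequence of local universality. Local statistics \cite{EY,BFG} control the covariance of two spacings a bounded distance apart, whereas $S_N(\omega)$ involves all $N^2$ covariances. The error in each would have to be $o(1/N)$. By comparison, the rate $N^{-1/2+\eps}$ is known for the gap distribution of Wigner matrices whose entries take sufficiently many values \cite{Zh}.

\subsection{Main results and discussion}

We consider three classes of ensembles.
\begin{itemize}
\item[(C)] \emph{Circular $\beta$-ensembles}, $\beta>0$. The density on $[0,2\pi)^N$ is proportional to $\prod_{j<k}|e^{i\lambda_j}-e^{i\lambda_k}|^\beta$, and $\rho=1/2\pi$.

\item[(I)] \emph{Regular one-cut $\beta$-ensembles}, $\beta>0$. The density on $\mathbb R^N$ is proportional to
$\prod_{j<k}|\lambda_j-\lambda_k|^\beta\prod_je^{-\beta NV(\lambda_j)/2}$.
Here $V$ is real analytic and $c\le\pm V'(\pm x)\le CV(\pm x)$ for large $x$. The equilibrium density is
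\begin{equation}\label{rho}
\rho(x)=\frac{\sqrt{(x-E_-)(E_+-x)}}{\pi h(x)},\qquad x\in[E_-,E_+],
\end{equation}
with $h$ positive and analytic near $[E_-,E_+]$. The function $V(x)/2-\int\log|x-x'|\rho(x')dx'$ attains its minimum only on $[E_-,E_+]$. Convexity of $V$ is not assumed.

\item[(W)] \emph{(Generalized) Wigner matrices}, real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$). By the coordinates $h_a$ of $H$ we mean its entries on and above the diagonal, with complex entries split into real and imaginary parts. They are independent and centred, with $\E h_a^2\ge c/N$ and $\E|\sqrt Nh_a|^p\le C_p$ for all $p$. The sum $\sum_k\E|H_{jk}|^2$ does not depend on $j$ and equals $1+O(1/N)$. Here $\rho$ is the semicircle density on $[-2,2]$.
\end{itemize}
We write $G$ for a GOE or GUE matrix, with density proportional to $e^{-\beta N\Tr G^2/4}$. It belongs to both (I) and (W).

\medskip\noindent
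{\bf First (central) result.}---The limiting power spectrum exists and depends only on $\beta$.

\begin{theorem}\label{main}
Let $n_\beta(t)$ be the number of points in $(0,t]$ of the ${\rm Sine}_\beta$ process of density $1/2\pi$. For every ensemble of class {\rm(C)}, {\rm(I)} or {\rm(W)} and all $0<\omega\le\pi$,
\begin{equation}\label{law}
\lim_{N\to\infty}S_N(\omega)=\frac1{4\pi\sin^2(\omega/2)}\,\re\int_0^\infty\E\,e^{i\omega n_\beta(t)}\,dt ,
\end{equation}
where the integral converges as an improper integral. The functions $\sin^2(\omega/2)S_N(\omega)$ converge uniformly on $[0,\pi]$.
\end{theorem}

\begin{remark}
For $\beta=2$ and $\omega<\pi$, the right-hand side of Eq.~\eqref{law} is the Painlev\'e~V law of Ref.~\cite{RK}, by Lemma~1.4 there. That law therefore holds for the GUE, for all complex Wigner matrices of class (W), and for all unitary invariant ensembles of class (I). Our proof does not use the CUE result or any Toeplitz asymptotics. Multi-cut potentials and heavy-tailed entries are not treated. \fin
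\end{remark}

\begin{remark}
The GUE data in Ref.~\cite{RK} were unfolded with the finite-$N$ mean density $\rho^{(N)}$. By Abel summation, this changes $\sum_je^{i\omega j}x_j$ by at most $C_\omega N\|\rho^{(N)}-\rho\|_{L^1}$. For the GUE this is $O(\log N)$, because $|\rho^{(N)}(x)-\rho(x)|\le C/(N(4-x^2))$ for $|x|\le2-CN^{-2/3}$ \cite{GT}. Hence Eq.~\eqref{law} holds for that unfolding too. \fin
\end{remark}

\noindent
{\bf Second result.}---Within class (W), universality holds with a polynomial rate.

\begin{theorem}\label{wig}
Let $H$ be of class {\rm(W)} and let $G$ have the same $\beta$. For every $\eps>0$ and large $N$,
\[
\sup_{0\le\omega\le\pi}\sin^2(\omega/2)\,\big|S_N^H(\omega)-S_N^G(\omega)\big|\le N^{-1/100+\eps}.
\]
\end{theorem}

\noindent
{\bf Methods.}---Section~\ref{sec-gas} treats classes (C) and (I). Its main step is equicontinuity in $\omega$, which we obtain from a variational form of the Helffer--Sj\"ostrand representation \cite{HS}. That representation was applied to gaps of log-gases in Ref.~\cite{EY} and of Riesz gases in Ref.~\cite{Bo}.

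Section~\ref{sec-wig} treats class (W) with two tools. The first is a comparison that is accurate to all orders in $1/N$ (Proposition~\ref{signed}). It combines Lindeberg replacement \cite{TV}, high-order moment matching \cite{Zh} and the reverse heat flow \cite{EPRSY}. The additional idea is to match moments with \emph{signed} measures, which removes every condition on the support of the entries. The second tool is a relaxation estimate at a fixed time, valid up to the spectral edges (Proposition~\ref{coupling}). It uses the coupling of Ref.~\cite{BEYY} and a cancellation found by Bourgade \cite{B}. Sharper estimates are known for Wigner initial data \cite{B,LX}, but our initial data are of a different kind.

\section{From eigenlevels to level spacings}

\subsection{Preliminaries}

Put $z=e^{i\omega}$, $y_j=N\lambda_j$ and $g_j=y_{j+1}-y_j$. Define the quantiles by $\int_{-\infty}^{\gamma_j}\rho=j/N$, and set $\rho_j=\rho(\gamma_j)$ for $j<N$ and $\rho_N=\rho_{N-1}$. We work with
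\begin{equation}
s_j=\rho_jg_j,\qquad F_\omega=\sum_{j=1}^{N-1}z^js_j,\qquad P_N(\omega)=\frac1N\Var F_\omega ,
\end{equation}
where $\Var Z=\E|Z-\E Z|^2$. On the line, $\rho_j\asymp(\hat\jmath/N)^{1/3}$ with $\hat\jmath=\min(j,N+1-j)$. We set $d_{jk}=|y_j-y_k|$ on the line and $d_{jk}=N|e^{i\lambda_j}-e^{i\lambda_k}|$ on the circle. The largest number of points $y_j$ in a closed unit interval is denoted by $n_*$.

An event is \emph{overwhelming} if its probability is $1-O(N^{-D})$ for every $D$. We write $X\prec Y$ if $|X|\le N^\eps Y$ is overwhelming for every $\eps>0$, uniformly in all indices. We use the following known results.

\begin{itemize}
\item[(a)] \emph{Rigidity.} In classes (I) \cite[Corollaries 1.5, 1.6]{BMP} and (W) \cite{EYY,EKYY},
\begin{equation}\label{rig}
|y_j-N\gamma_j|\prec1/\rho_j .
\end{equation}
In class (W), the components of the normalized eigenvectors are $\prec N^{-1/2}$.

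\item[(b)] \emph{Local laws.} In class (C), the number of points in an arc $J$ has variance at most $C\log(2+N|J|)$ \cite[Theorem 1]{NV}. In class (I), the empirical and limiting Stieltjes transforms satisfy $\E|m_N-m|^2(E+i\eta)\le C(N\eta)^{-2}$ for $E\in[E_-,E_+]$ and $0<\eta\le\eta_0$ \cite[Theorem 1.1]{BMP}.

\item[(c)] \emph{Local limits.} For circular and Gaussian $\beta$-ensembles, the process $\{2\pi N\rho(E)(\lambda_j-E)\}$ converges to ${\rm Sine}_\beta$ at each bulk point $E$ \cite{KS,VV,VV2}. In class (I), for fixed $k$ and $\eps N\le j\le(1-\eps)N$, averages of compactly supported Lipschitz functions of $(s_j,\dots,s_{j+k})$ differ by $o(1)$ from their Gaussian values \cite[Theorem 1.5]{BFG}.

\item[(d)] \emph{Brascamp--Lieb inequality} \cite{BL}. If a density $e^{-\mathcal H}$ on a convex set satisfies $\langle u,\mathcal H''u\rangle\ge\beta\sum_j|u_{j+1}-u_j|^2/g_j^2$, then every Lipschitz function $f$ of the gaps obeys
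\begin{equation}\label{bl}
\Var f\le\beta^{-1}\E\sum_jg_j^2\,|\partial f/\partial g_j|^2 .
\end{equation}
\end{itemize}

A configuration is \emph{rigid} if it satisfies Eq.~\eqref{rig} with a factor $N^\eps$, where $\eps$ is arbitrarily small. Rigid configurations form a convex set. On this set $g_j\prec1/\rho_j$, $n_*\prec1$, and the counting function differs from $N\int\rho$ by $\prec1$. Non-rigid configurations contribute $O(N^{-D})$ to the mean of any variable whose $L^p$ norm is polynomially bounded for some $p>1$. We discard such contributions without comment.

\subsection{Reduction to spacings}

\begin{lemma}\label{reduce}
Uniformly in $\omega\in[0,\pi]$, the difference $2\sin(\omega/2)S_N(\omega)^{1/2}-P_N(\omega)^{1/2}$ is $\prec N^{-1/2}$.
\end{lemma}
\begin{proof}
Summation by parts gives
\[
\sum_{j<N}z^j(x_{j+1}-x_j)=(z^{-1}-1)\sum_{j\le N}z^jx_j-x_1+z^Nx_N .
\]
The second moments of $x_1$ and $N-x_N$ are $\prec1$, by (a) on the line and by (b) and Chebyshev's inequality on the circle. On the circle $x_{j+1}-x_j=s_j$. On the line $\rho^2$ is Lipschitz, so $|\rho(x)-\rho_j|\le C|x-\gamma_j|/\rho_j$. Rigidity then gives $|x_{j+1}-x_j-s_j|\prec(N\rho_j^3)^{-1}\asymp1/\hat\jmath$, and these errors sum to $\prec1$.
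\end{proof}

\begin{lemma}\label{apriori}
In classes {\rm(C)} and {\rm(I)}, for all $r\ge1$,
\[
\E\sum_js_j^{5/2}\le CN,\qquad \E\,\#\{(j,k):d_{jk}\le r\}\le CNr .
\]
\end{lemma}
\begin{proof}
By (b), the number of levels in an interval of length $1/N$ centred in the support has a bounded second moment. The number of levels outside the support is $\prec1$. The second claim follows by the Cauchy--Schwarz inequality.

Let $d(E)$ be the distance from $E$ to the spectrum. We claim that
\begin{equation}\label{hole}
\PP\big(N\rho(E)d(E)>u\big)\le Cu^{-7/4}.
\end{equation}
On the circle this follows from Chebyshev's inequality. On the line, suppose that $\eta=u/(N\rho(E))\le\eta_0$. If $d(E)>\eta$, then $\im m_N(E+ic\eta)\le2c\im m_N(E+i\eta)$. On the other hand $\im m(E+i\eta)\asymp(\rho(E)^2+\eta)^{1/2}$. For a small fixed $c$, the error $|m_N-m|$ must therefore exceed $c'\rho(E)$ at one of these two points, and (b) gives Eq.~\eqref{hole}.

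Whenever $\rho\asymp\rho_j$ on $[\lambda_j,\lambda_{j+1}]$, we have $s_j^{5/2}\le C\int_{\lambda_j}^{\lambda_{j+1}}(N\rho d)^{3/2}N\rho\,dE$. On the line, this condition and $d\le\eta_0$ hold for rigid configurations and $\hat\jmath\ge\sqrt N$, while the other indices contribute $\prec\sqrt N$. Now sum over $j$ and use Eq.~\eqref{hole}.
\end{proof}

\section{Power spectrum for $\beta$-ensembles}\label{sec-gas}

Throughout this section the ensemble is of class (C) or (I). We show that the Fourier coefficients of $P_N$ converge, that the $P_N$ are equicontinuous, and that the limit is given by Eq.~\eqref{law}.

\subsection{Fourier coefficients}

Let $2\pi\mathfrak s_0$ be the length of the ${\rm Sine}_\beta$ gap that covers the origin, and let $2\pi\mathfrak s_k$ be the length of the $k$-th gap to its right.

\begin{proposition}\label{fourier}
For each $k\ge0$, we have $N^{-1}\sum_j\Cov(s_j,s_{j+k})\to I_k:=\E\mathfrak s_k-1$.
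\end{proposition}
\begin{proof}
Lemma~\ref{apriori} allows us to truncate large spacings and to discard the indices with $\hat\jmath\le\eps N$. By (c), it is then enough to treat the circular and Gaussian ensembles. Define $j(E)$ by $\lambda_{j(E)}\le E<\lambda_{j(E)+1}$. For bounded continuous $f$,
\[
\frac1N\sum_j\E\,s_jf(s_{j+k})=\int\rho(E)\,\E f(s_{j(E)+k})\,dE+o(1)\longrightarrow\E f(\mathfrak s_k).
\]
Thus $N^{-1}\sum_j\E s_js_{j+k}\to\E\mathfrak s_k$, and it remains to prove
\begin{equation}\label{means}
\sum_j|\E s_j-1|=o(N).
\end{equation}

(i) \emph{Circular case.} Put $s_0=N-\sum_{j\ge1}s_j$. Integrating out $\lambda_1$ shows that $(s_0,\dots,s_{N-1})$ has law $s_0\,d\PP^0$, where $\PP^0$ is cyclically invariant and satisfies Eq.~\eqref{bl}. Hence $\E^0s_j=1$, and $\E^0s_j^2=\E s_0\le C$ by (b). For any signs $a_j$,
\[
\sum_ja_j(\E s_j-1)=\Cov^0\Big(s_0,\sum_ja_js_j\Big)\le C\sqrt N .
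\]

(ii) \emph{Gaussian case.} We move the lowest level to the top of the spectrum. For every Borel set $\mathcal S\subset\mathbb R^{N-1}$ and large $N$,
\begin{equation}\label{shift}
\PP\big((\lambda_2,\dots,\lambda_N)\in\mathcal S,\ \lambda\text{ rigid}\big)\le e^{N^{2/5}}\,\PP\big((\lambda_1,\dots,\lambda_{N-1})\in\mathcal S\big).
\end{equation}
To see this, fix $N-1$ rigid levels $\eta_k$. The remaining level has weight $W(x)=e^{-\beta Nx^2/4}\prod_k|x-\eta_k|^\beta$. Let $\Lambda(x)=\int\log|x-x'|\rho(x')dx'-x^2/4$. By rigidity, $\log W(x)\le\beta N\Lambda(x)+N^{C\eps}$. The matching lower bound holds at distance at least $1/N$ from all $\eta_k$. On the left of Eq.~\eqref{shift}, $W$ is integrated over $|x+2|\le2N^{-2/3+\eps}$ at most. On the right we may restrict to $2\le(x-2)N^{2/3-\eps}\le3$. Since $\Lambda$ is even and locally Lipschitz, the ratio of these integrals is at most $\exp(N^{1/3+C\eps})$. This proves Eq.~\eqref{shift}.

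For signs $a_j$, let $Y=\sum_{j\le N-2}a_j\rho_jg_j$ and $Y'=\sum_{j\le N-2}a_j\rho_jg_{j+1}$. Both have variance $O(N)$, by Eq.~\eqref{bl} and Lemma~\ref{apriori}. Both have log-concave laws, so their tails are exponential on the scale $\sqrt N$. Applying Eq.~\eqref{shift} to the event $|Y'-\E Y'|\le N^{3/5}$ gives
\[
\PP\big(|Y-\E Y'|\le N^{3/5}\big)\ge\tfrac12e^{-N^{2/5}} .
\]
Hence $|\E Y-\E Y'|\le CN^{9/10}$, which means that $\sum_j\rho_j|\E g_j-\E g_{j+1}|\le CN^{9/10}$. Take $L=\lfloor N^{1/20}\rfloor$. In the bulk, we may now replace $\E s_j$ by $\rho_jL^{-1}\E(y_{j+L}-y_j)$ at a total cost $o(N)$. The latter tends to $1$ by rigidity, and Eq.~\eqref{means} follows.
\end{proof}

\subsection{Variational representation}

Consider a probability density $e^{-\mathcal H}$ on a smooth bounded convex domain $\Omega\subset\mathbb R^N$, with $\mathcal H$ smooth on $\overline\Omega$. For a vector field $u:\Omega\to\mathbb C^N$, put
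\[
\mathcal A(u)=\E\Big[\sum_{i,j}|\partial_iu_j|^2+\langle u,\mathcal H''u\rangle\Big].
\]

\begin{lemma}\label{var}
Let $F$ be smooth on $\overline\Omega$.

{\rm(i)} There is a smooth field $u$ with $\E\langle\nabla F,u\rangle=\Var F\ge\mathcal A(u)$.

{\rm(ii)} Every compactly supported Lipschitz field $v$ satisfies $|\E\langle\nabla F,v\rangle|^2\le\mathcal A(v)\Var F$.
\end{lemma}
\begin{proof}
Let $Dv=\operatorname{div}v-v\cdot\nabla\mathcal H$. For compactly supported $v$, integration by parts gives $\E\langle\nabla F,v\rangle=-\E[\overline{(F-\E F)}Dv]$ and
\[
\E|Dv|^2=\E\Big[\sum_{i,j}\partial_iv_j\,\overline{\partial_jv_i}+\langle v,\mathcal H''v\rangle\Big]\le\mathcal A(v).
\]
This proves (ii). For (i), take $u=\nabla f$, where $-D\nabla f=F-\E F$ with Neumann boundary conditions. By the Bochner--Reilly formula, $\E|Du|^2-\mathcal A(u)$ is a boundary integral of the second fundamental form. It is nonnegative because $\Omega$ is convex.
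\end{proof}

The next lemma shows that the macroscopic part of the repulsion compensates for any non-convexity of $V$.

\begin{lemma}\label{hess}
In class {\rm(I)} there is $\eta>0$ such that, for large $N$, $\max_j|\lambda_j-\gamma_j|\le2N^{-1/2}$ and all $u\in\mathbb C^N$,
\[
\frac1N\sum_{j<k}\frac{|u_j-u_k|^2}{(\lambda_j-\lambda_k)^2+\eta^2}+\frac12\sum_jV''(\lambda_j)|u_j|^2\ge0 .
\]
\end{lemma}
\begin{proof}
Let $h_j=h(\lambda_j)$, with $h$ from Eq.~\eqref{rho}. Since $2|u_ju_k|\le|u_j|^2h_k/h_j+|u_k|^2h_j/h_k$, the form is at least
\begin{equation}\label{barta}
\sum_j\frac{|u_j|^2}{h_j}\Big[\frac1N\sum_k\frac{h_j-h_k}{(\lambda_j-\lambda_k)^2+\eta^2}+\frac12V''(\lambda_j)h_j\Big].
\end{equation}
On the support we have
\[
{\rm p.v.}\!\int\frac{\rho(x')dx'}{x-x'}=\frac{V'(x)}2,\qquad {\rm p.v.}\!\int\frac{h(x')\rho(x')dx'}{x-x'}=x-\frac{E_-+E_+}2 .
\]
Differentiating both identities gives
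\[
{\rm p.v.}\!\int\frac{h(x)-h(x')}{(x-x')^2}\rho(x')dx'+\frac12V''(x)h(x)=1 .
\]
Since $h$ is smooth and $\rho$ is H\"older continuous, adding a small $\eta^2$ to the denominator changes the left-hand side by less than $1/2$, uniformly on $[E_-,E_+]$. The bracket in Eq.~\eqref{barta} is a Riemann sum for the resulting expression, so it is positive for large $N$.
\end{proof}

\subsection{Equicontinuity in the frequency}

\begin{proposition}\label{equi}
The functions $P_N$ are uniformly bounded and equicontinuous.
\end{proposition}
\begin{proof}
We cut the optimal field for one frequency into blocks, rotate each block by a phase, and use the result as a test field for a nearby frequency.

(i) \emph{Regularization.} Let $\Theta$ be smooth and convex on $(0,\infty)$, vanish on $[1,\infty)$, and satisfy $t^2\Theta''(t)\le2$ with equality near $0$. Then $e^{-\Theta(t)}\le Ct^2$ and $\Theta''e^{-\Theta}\le C$. Write the law of the ordered vector $y$ as $e^{-\mathcal H}$, and add $\sum_j\Theta(g_j/\sigma)$ to $\mathcal H$, with $\sigma=\sigma_N$ very small. In class (C) also add $\Theta(y_1/\sigma)+\Theta((2\pi N-y_N)/\sigma)$. In class (I) also add $\sum_j\Theta(2-\sqrt N|\lambda_j-\gamma_j|)$.

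The new density lives on a bounded convex polytope and vanishes at least quadratically on its boundary. Hence there is a Lipschitz function $0\le\psi\le1$, compactly supported in the interior, with $\E|\nabla\psi|^2+\PP(\psi\ne1)\le1/(2N)$. Finally, condition on a smooth convex domain $\Omega$ of nearly full measure, which contains the support of $\psi$ and is compactly contained in the polytope.

These changes alter $P_N$ by $o(1)$ uniformly in $\omega$, and they preserve Lemma~\ref{apriori}. Lemma~\ref{var} now applies, with
\[
\langle u,\mathcal H''u\rangle=\sum_{j<k}c_{jk}|u_j-u_k|^2+\sum_jm_j|u_j|^2,\qquad\beta\le c_{jk}d_{jk}^2\le\beta+2 .
\]
Here $m_j\ge\beta V''(\lambda_j)/2N$, with $V=0$ on the circle, and $\E\sum_{1<j<N}|m_j|\le C$.

(ii) \emph{Boundedness.} Fix a small $\eps>0$ and put $n=\lceil\eps^{-7}\rceil$. Below, $C$ does not depend on $\eps$, and $N\ge N_0(\eps)$. By Lemma~\ref{hess}, every field $u$ satisfies
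\begin{equation}\label{short}
\mathcal A_*(u):=\E\Big[\sum_{i,j}|\partial_iu_j|^2+\sum_{0<k-j\le4^n}c_{jk}|u_j-u_k|^2\Big]\le(1+o(1))\mathcal A(u).
\end{equation}
Indeed, in class (I) we have $|\lambda_j-\lambda_k|=o(1)$ for the pairs in this sum, so Lemma~\ref{hess} consumes only a fraction $o(1)$ of their coefficients. For any random set $\mathcal J$ of indices, H\"older's inequality and Lemma~\ref{apriori} then give
\begin{equation}\label{badset}
\E\sum_{j\in\mathcal J}\rho_j|u_{j+1}-u_j|\le C\mathcal A(u)^{1/2}\Big(\E\sum_{j\in\mathcal J}s_j^2\Big)^{1/2}\le C\mathcal A(u)^{1/2}N^{2/5}(\E|\mathcal J|)^{1/10}.
\end{equation}
From now on, $u$ is the field of Lemma~\ref{var}(i) for $F_\omega$, so that
\begin{equation}\label{opt}
NP_N(\omega)=\E\sum_je^{-i\omega j}\rho_j(u_{j+1}-u_j)\ge\mathcal A(u).
\end{equation}
Taking all indices in Eq.~\eqref{badset} yields $P_N(\omega)\le C$.

(iii) \emph{Choice of a scale.} For $L\in\{2^{n+1},\dots,2^{2n}\}$, divide the labels into consecutive blocks $B$ of length $L$; the last block may be shorter. Call $B$ \emph{tight} if it has $L$ labels and $y_{\max B}-y_{\min B}\le L/\eps$. At most $C\eps N$ labels lie outside tight blocks. Let $\bar u_B$ be the average of $u_j$ over $B$, and put
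\[
e(L)=\frac1L\,\E\sum_{B\text{ tight}}\sum_{j\in B}|u_j-\bar u_B|^2=\frac1{L^2}\,\E\sum_{B\text{ tight}}\ \sum_{j<k\in B}|u_j-u_k|^2 .
\]
A pair $(j,k)$ contributes only if $L\ge\eps d_{jk}$. Hence $\sum_Le(L)\le C\eps^{-2}\mathcal A_*(u)\le C\eps^{-2}N$, and we can fix $L$ with $e(L)\le C\eps^5N$.

(iv) \emph{The test field.} Let $|\omega'-\omega|\le\eps4^{-n}$, $r=\eps^2L$ and $M^2=\eps^4L$. Let $\mathsf T$ be the projection of $\mathbb C$ onto the disc of radius $M$. For $j\in B$ define
\begin{align*}
\chi_j&=\min\{1,\ (y_j-y_{\min B})/r,\ (y_{\max B}-y_j)/r\},\\
v_j&=\psi\,\chi_j\,e^{i(\omega'-\omega)\min B}\,\mathsf T(u_j-\bar u_B).
\end{align*}
We estimate $\mathcal A(v)$. Subtracting block averages and applying $\mathsf T$ do not increase $\sum_{i,j}|\partial_iu_j|^2$. The terms in which a derivative falls on $\psi\chi_j$ have total mean square at most $CM^2(1+N/r^2)$. Each $\chi_j$ vanishes at the ends of its block, and any path between two blocks passes through such an end. Therefore
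\[
|v_j-v_k|\le\one_{\{j,k\text{ in the same block}\}}|u_j-u_k|+CM\min(1,d_{jk}/r).
\]
By Lemma~\ref{apriori} and dyadic summation, the last term has energy at most
\[
CM^2\,\E\sum_{j,k}\min(d_{jk}^{-2},r^{-2})\le CM^2N/r=C\eps^2N .
\]
Since $v_1=v_N=0$, the terms $m_j|v_j|^2$ contribute at most $CM^2$. Minkowski's inequality and Eqs.~\eqref{short} and \eqref{opt} now give
\begin{equation}\label{energyv}
\mathcal A(v)\le N\big(P_N(\omega)+C\eps\big).
\end{equation}

(v) \emph{Conclusion.} The expected number of labels with $|u_j-\bar u_B|>M$ is at most $C\eps N+Le(L)/M^2\le C\eps N$. Let $n_B$ be the number of points of $B$ within distance $r$ of its left end. Then $\E\sum_Bn_B^2\le CNr$, so $\E\sum_Bn_B\le CN\sqrt{r/L}=C\eps N$. The same holds for the right ends. Consequently, outside a set $\mathcal J$ with $\E|\mathcal J|\le C\eps N$,
\[
e^{-i\omega'j}(v_{j+1}-v_j)=(1+O(\eps))\,e^{-i\omega j}(u_{j+1}-u_j).
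\]
Applying Eq.~\eqref{badset} to $u$ and $v$, we obtain $|\E\langle\nabla F_{\omega'},v\rangle|\ge N(P_N(\omega)-C\eps^{1/10})$. Lemma~\ref{var}(ii) and Eq.~\eqref{energyv} give $P_N(\omega')\ge P_N(\omega)-C\eps^{1/10}$. Exchanging $\omega$ and $\omega'$ completes the proof, since each of the finitely many $P_N$ with $N<N_0(\eps)$ is continuous.
\end{proof}

\subsection{Relation to the ${\rm Sine}_\beta$ process}

\begin{proof}[Proof of Theorem~\ref{main} for classes {\rm(C)} and {\rm(I)}]
By Propositions~\ref{fourier} and \ref{equi} and the Arzel\`a--Ascoli theorem, $P_N$ converges uniformly to the continuous function $P_\beta$ with Fourier coefficients $I_{|k|}$. By Lemma~\ref{reduce}, so does $4\sin^2(\omega/2)S_N(\omega)$. It remains to identify $P_\beta(\omega)$ for fixed $0<\omega\le\pi$.

(i) \emph{Abel summation.} Let $\zeta=qe^{i\omega}$ with $1/2\le q<1$. Integrating over successive gaps, and using stationarity for the first one, gives
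\[
\frac1\pi\int_0^\infty\E\zeta^{n_\beta(t)}dt=\E\mathfrak s_0+2\sum_{k\ge1}\zeta^k\E\mathfrak s_k=\frac{1+\zeta}{1-\zeta}+I_0+2\sum_{k\ge1}I_k\zeta^k .
\]
The real part tends to $P_\beta(\omega)$ as $q\uparrow1$, because $P_\beta$ is continuous.

(ii) \emph{The tail of the integral.} We use the Killip--Stoiciu description of ${\rm Sine}_\beta$ (see \cite{KS} and \cite[Section 8]{VV2}). After rescaling time, it says that $n_\beta(t)$ has the law of $\lfloor(\alpha_t+U)/2\pi\rfloor$. Here $U$ is uniform on $[0,2\pi)$ and independent of the nonnegative diffusion
\[
d\alpha_t=dt+\frac4{\sqrt{\beta t}}\sin(\alpha_t/2)\,dB_t,\qquad\alpha_0=0 .
\]
Thus $\E\zeta^{n_\beta(t)}=\E f(\alpha_t)$, where $f$ is piecewise linear with $f(2\pi k)=\zeta^k$. A function with $f(x+2\pi)=\zeta f(x)$ has the primitive $Jf(x)=(\zeta-1)^{-1}\int_x^{x+2\pi}f$. Let $f_1(x)=\frac8\beta\sin^2(x/2)f'(x)$, which is Lipschitz and has the same quasi-periodicity. It\^o's formula applies to $Jf$ and $Jf_1$, since the noise vanishes at the kinks of $f$. It gives
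\[
\frac d{dt}\E Jf(\alpha_t)=\E f(\alpha_t)+\frac1t\E f_1(\alpha_t),\qquad\frac d{dt}\E Jf_1(\alpha_t)=\E f_1(\alpha_t)+O(1/t),
\]
uniformly in $q$. The second identity and integration by parts show that $\int_R^\infty t^{-1}\E f_1(\alpha_t)dt=O(1/R)$. For $q<1$, the first identity then yields
\[
\int_0^\infty\E f(\alpha_t)dt=\int_0^R\E f(\alpha_t)dt-\E Jf(\alpha_R)+O(1/R).
\]
The same computation on $[R,R']$ is valid at $q=1$. Now let $q\uparrow1$ and then $R\to\infty$. Both the convergence of the integral in Eq.~\eqref{law} and its value follow, provided that $\E Jf(\alpha_R)\to0$ at $q=1$.

(iii) \emph{The boundary term.} At $q=1$, $Jf$ is a uniform limit of linear combinations of $e^{i\mu x}$ with $\mu\in\omega/2\pi+\mathbb Z$. So it suffices to show that $\varphi_\mu(t)=\E e^{i\mu\alpha_t}\to0$ for $\mu\ne0$. With $a=2\mu^2/\beta$,
\[
\varphi_\mu'=i\mu\varphi_\mu-\frac at(2\varphi_\mu-\varphi_{\mu+1}-\varphi_{\mu-1}).
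\]
Systems of this type appear in Ref.~\cite{QV}. As in Ref.~\cite{As}, a correction removes the off-diagonal terms. The function $\tilde\varphi=\varphi_\mu+\frac{ia}t(\varphi_{\mu+1}-\varphi_{\mu-1})$ satisfies $\tilde\varphi'=(i\mu-2a/t)\tilde\varphi+O(t^{-2})$. Since $a>0$, it tends to zero, and so does $\varphi_\mu$.
\end{proof}

\section{Equivalence of Wigner and Gaussian power spectra}\label{sec-wig}

In this section $\beta\in\{1,2\}$. For a matrix $A$ independent of $G$ and $1/N\le t\le1$, put
\[
A(t)=e^{-t/2}A+\sqrt{1-e^{-t}}\,G,\qquad T=Nt .
\]
We call $A$ \emph{admissible} (for this $t$) if the spectra of both $A$ and $A(t)$ satisfy Eq.~\eqref{rig}, and the moments of $\|A\|$ are polynomially bounded. We also set
\[
\Gamma(H)=1+\sup_{E\in\mathbb R}\max_{j,k}\big|(H-E-i/N)^{-1}_{jk}\big| .
\]

\subsection{Comparison with signed weights}

\begin{lemma}\label{sparse}
Let $H$ be of class {\rm(W)}, and fix $m$ and $c>0$. Then $H+P$ satisfies Eq.~\eqref{rig} and $\Gamma(H+P)\prec1$, simultaneously for all Hermitian $P$ with at most $m$ nonzero entries, each of modulus at most $N^{-c}$.
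\end{lemma}
\begin{proof}
By (a), $|(H-\zeta)^{-1}_{jk}|\prec N^{-1}\sum_l|\lambda_l-\zeta|^{-1}\prec1$ for all $\zeta$ at distance at least $1/N$ from the spectrum. For such $\zeta$ the Neumann series for $(H+P-\zeta)^{-1}$ converges entrywise and obeys the same bound. In particular, every eigenvalue of $H+P$ lies within $1/N$ of the spectrum of $H$. Together with interlacing for a perturbation of rank at most $m$, this gives rigidity.
\end{proof}

\begin{definition}
A smooth function $f(H)$ is \emph{$\delta$-regular} if $|f(H)|\le N^C(1+\|H\|)^C$ and, for every coordinate $h_a$ and every $k\ge1$,
\[
|\partial^kf/\partial h_a^k|\le C_kN^C\big(\Gamma(H)/\delta\big)^k\qquad\text{whenever }\|H\|\le3 ,
\]
with $C$ independent of $k$. \fin
\end{definition}

Sums and products of $\delta$-regular functions are $\delta$-regular.

\begin{proposition}\label{signed}
Let $H$ be of class {\rm(W)}, let $N^{-1/5}\le\delta\le1$, and put $t=N^{-1/100}\delta^4$. For every $\delta$-regular $f$ and every $D$, there are uniformly admissible matrices $A_\iota$ and real weights $\pi_\iota$ such that
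\[
\E f(H)=\sum_\iota\pi_\iota\,\E f(A_\iota(t))+O(N^{-D}),\qquad\sum_\iota|\pi_\iota|\le2,\qquad\sum_\iota\pi_\iota=1+O(N^{-D}).
\]
\end{proposition}
\begin{proof}
Fix large integers $K$ and $m$. Put $\kappa=1/500$ and $R=\delta N^{1/2-\kappa}$.

(i) \emph{One coordinate.} Let $\xi=\sqrt Nh_a$, and let $\xi^G$ be the corresponding coordinate of $\sqrt NG$. Consider the real numbers
\[
m_k=e^{kt/2}\,\E\big(\xi+i\sqrt{1-e^{-t}}\,\xi^G\big)^k=\E\xi^k+O(t).
\]
If a signed measure has moments $m_0,\dots,m_K$, then the step $\xi'\mapsto e^{-t/2}\xi'+\sqrt{1-e^{-t}}\,\xi^G$ turns it into a signed measure with the same moments as $\xi$ up to order $K$. This is because $\E(Z+iZ')^k=0$ for $k\ge1$ and independent, identically distributed centred Gaussians $Z,Z'$.

We first match three moments by a probability measure $\mu_a$. With probability $1-t$ take $c\xi$, and with probability $t$ take a centred two-point variable of unit variance and third moment $\theta$. The equations
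\[
(1-t)c^2\E\xi^2+t=m_2,\qquad(1-t)c^3\E\xi^3+t\theta=m_3
\]
give $c=1+O(t)$ and $\theta=O(1)$. So the $k$-th moment of $\mu_a$ is $m_k+O(t)$ for every $k$, and it is exactly $m_k$ for $k\le3$. The matrix $W$ whose rescaled coordinates have the laws $\mu_a$ is of class (W).

We correct the remaining moments by a signed measure $\nu_a=\sum_{l=0}^Kq_l\delta_{lR}$. The conditions form a Vandermonde system in which $\sum_lq_ll^k$ is zero for $k\le3$ and $O(tR^{-k})$ for $4\le k\le K$. Hence the total variation obeys
\begin{equation}\label{tv}
N^2\|\nu_a\|\le C_KN^2tR^{-4}=C_KN^{-\kappa}.
\end{equation}

(ii) \emph{Replacement.} Replace the coordinates of $H$, one at a time, by the image of $\mu_a+\nu_a$ under the Gaussian step. Expand each intermediate product measure in the factors $\nu_a$. By Eq.~\eqref{tv}, the total variation is at most $2$, and the terms with more than $m$ such factors have total variation $O(N^{-\kappa m})$. These terms are negligible for large $m$, by the polynomial bound on $f$.

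In each remaining term, the matrix is a Wigner matrix plus a perturbation that is covered by Lemma~\ref{sparse} with overwhelming probability. So there is an overwhelming event, depending only on the other coordinates, on which $\Gamma\le N^{\kappa/2}$ and the norm is at most $3$ for all values $|\xi|\le(K+1)R$ of the coordinate being replaced. Larger values of $|\xi|$ contribute less than any power of $N$. Expand $f$ to order $K$ in this coordinate around zero. The polynomial terms agree, and the remainder is at most
\[
C_KN^C\big(N^{\kappa/2}\delta^{-1}RN^{-1/2}\big)^{K+1}=C_KN^{C-\kappa(K+1)/2}.
\]
For large $K$, the total error of all replacements is $O(N^{-D})$.

Finally, expand the last product measure in the same way. The matrices $A_\iota$ are obtained from $W$ by setting at most $m$ coordinates to values $lR/\sqrt N$, and $\pi_\iota$ is the product of the corresponding $q_l$. They are admissible by Lemma~\ref{sparse}, applied to $W$ and to $W(t)$.
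\end{proof}

\subsection{Small spacings}

In this subsection and the next, $A$ is admissible, $y$ is the spectrum of $NA(t)$, and $y'$ is the spectrum of $NG$. Primes refer to $y'$. By Markov's inequality, $A(t)$ is also rigid conditionally on $A$, for an overwhelming set of values of $A$. In the proofs we may therefore take $A$ deterministic.

The law of $y'$ has density $e^{-\mathcal H}$, where $\mathcal H=\beta|y|^2/4N-\beta\sum_{j<k}\log(y_k-y_j)+{\rm const}$ is convex. The vector $y$ has the law at time $T$ of the Dyson Brownian motion
\begin{equation}\label{dbm}
dy_j=\sqrt{2/\beta}\,dB_j+\Big(\sum_{k\ne j}\frac1{y_j-y_k}-\frac{y_j}{2N}\Big)d\tau ,
\end{equation}
started from the spectrum $y^0$ of $NA$. Write its density as $f_Te^{-\mathcal H}$, and put $b=\beta^{-1}\nabla\log f_T$. Integrating out the eigenvectors shows that $\log f_T$ is a quadratic function plus the log-Laplace transform of a compactly supported measure. Thus $b$ is smooth and globally Lipschitz, and $|b|\le N^C(1+|y|)$.

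The law of the process \eqref{dbm} follows the Wasserstein gradient flow, in the time $\tau/\beta$, of the entropy relative to a log-concave measure. Along such a flow, the relative Fisher information at time $s$ is at most $W_2^2/s^2$, where $W_2$ is the initial Wasserstein distance to equilibrium (see \cite[Theorems 11.2.1, 11.2.8]{AGS} and \cite{ASZ}). Since $\sum_j\rho_j^{-2}\le CN$, this gives
\begin{equation}\label{fisher}
\E|b(y)|^2\le T^{-2}\,\E|y^0-y'|^2\prec N/T^2 .
\end{equation}

\begin{lemma}\label{small}
Let $Q_\delta=\#\{j:g_j<\delta\}$. If $T\le N\delta^4$, then $Q_\delta+Q'_\delta\prec N\delta^2$.
\end{lemma}
\begin{proof}
Fix $j$ and $0<p<1$. Put $v_k=-(1-y_j+y_k)_+$ for $k\le j$, and $v_k=0$ for $k>j$. Integrate by parts along the field $g_j^{-p}v$. There are no boundary terms, as $p<\beta$, and we get
\[
p\,\E g_j^{-1-p}=\E\,g_j^{-p}\Big[\operatorname{div}v+\beta\sum_{k<l}\frac{v_l-v_k}{y_l-y_k}+\beta\sum_kv_k\Big(b_k-\frac{y_k}{2N}\Big)\Big].
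\]
The pair $(j,j+1)$ contributes $\beta/g_j$ to the bracket, and the other pairs with $l>j$ are nonnegative. All the remaining terms together are at most $C\mathcal R_j$ in modulus, where
\[
\mathcal R_j=\sum_{l:\,|y_l-y_j|<1}\Big(\sum_k\frac1{1+|y_l-y_k|}+|b_l|+\frac{|y_l|}N\Big)\ge1 .
\]
So $(\beta-p)\E g_j^{-1-p}\le C\E g_j^{-p}\mathcal R_j$. H\"older's inequality, $n_*\prec1$ and Eq.~\eqref{fisher} give
\begin{equation}\label{rep}
\sum_j\E g_j^{-1-p}\le C_p\sum_j\E\mathcal R_j^2\prec N .
\end{equation}
As $p<1$ is arbitrary, $\E Q_{2\delta}\prec N\delta^2$.

The function $\Phi=(\sum_j(2-g_j/\delta)_+^2)^{1/2}$ satisfies $Q_\delta\le\Phi^2\le4Q_{2\delta}$. By the Hoffman--Wielandt inequality, it is $C\sqrt T/\delta$-Lipschitz in the standardized coordinates of $G$. Gaussian concentration gives $\Phi\prec\sqrt N\delta+\sqrt T/\delta\le2\sqrt N\delta$. The bound for $Q'_\delta$ is the case in which $A$ is Gaussian.
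\end{proof}

\subsection{Coupling of spacings at a fixed time}

\begin{proposition}\label{coupling}
There are a coupling of $y$ and $y'$ and an overwhelming event $\mathcal G$ such that
\[
\E[X\one_{\mathcal G}]\prec NT^{-4/3},\qquad\text{where}\quad X=\sum_j\rho_j\frac{(g_j-g_j')^2}{g_jg_j'} .
\]
\end{proposition}
\begin{proof}
The event $\mathcal G$ only serves to discard the exceptional values of $A$.

(i) \emph{A coupling with stationary marginals.} Let $y'(\tau)$ solve Eq.~\eqref{dbm}. Let $y(\tau)$ solve the same equation with the same Brownian motions and the additional drift $b(y)$. Start them from the laws of $y'$ and $y$. Neither process has collisions, and each is reversible for its initial law. The pair observed at a uniformly random time in $[0,S]$ is therefore a coupling of $y$ and $y'$, and $\E$ now refers to it. For large $S$, the two nonnegative functionals used below have mean drift at least $-1/N$.

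Put $w=y-y'$, $p=(y+y')/2$ and $U_{jk}=(w_j-w_k)^2$. For $j\ne k$ put
\[
c_{jk}=\frac1{(y_j-y_k)(y'_j-y'_k)},\qquad e_{jk}=c_{jk}U_{jk},\qquad e_j=\sum_{k\ne j}e_{jk},\qquad\mathcal E=\sum_je_j .
\]
Then $c_{jk}(p_j-p_k)^2=1+e_{jk}/4$ and $U_{jk}\le4(p_j-p_k)^2$. The equations of motion are
\begin{align*}
dw_j&=\Big(\sum_{l\ne j}c_{jl}(w_l-w_j)-\frac{w_j}{2N}+b_j\Big)d\tau,\\
dp_j&=\sqrt{2/\beta}\,dB_j+\Big(\sum_{l\ne j}c_{jl}(p_j-p_l)-\frac{p_j}{2N}+\frac{b_j}2\Big)d\tau .
\end{align*}
Every drift term below is bounded by $N^C(1+|y|+|y'|)^C(1+\mathcal E)$. This has a polynomially bounded $L^{5/4}$ norm by Eq.~\eqref{rep}, which also holds for $y'$. So we may assume that $y$, $y'$ and hence $p$ are rigid.

The drift of $|w|^2$ is at most $-\mathcal E+2w\cdot b$. Since $|w|^2\prec N$, Eq.~\eqref{fisher} gives
\begin{equation}\label{basic}
\E\mathcal E\prec N/T .
\end{equation}
We next show that nearest neighbours carry only a small part of this energy.

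(ii) \emph{A two-particle functional.} Let $\ell=T^{1/3}$ and $\phi(x)=\im(x-i\ell)^{-1}=\ell/(x^2+\ell^2)$. Put
\[
\mathcal M=\sum_{j,k}\phi(p_j-p_k)U_{jk},\qquad\zeta_k=p_k+i\ell,\qquad\mathfrak m_k=\sum_l\frac1{p_l-\zeta_k}.
\]
In sums over $j,k$ we write $x=p_j-p_k$. Since $c_{jk}\ge x^{-2}$, we have $\mathcal M\le\ell\mathcal E$. We compute the drift of $\mathcal M$ from It\^o's formula, the symmetry of $c_{jl}$, and the identities
\begin{gather*}
2(w_j-w_k)\sum_{l\ne j}c_{jl}(w_l-w_j)=\sum_{l\ne j}c_{jl}(U_{lk}-U_{jk})-e_j,\\
\frac1{p_l-\zeta}-\frac1{p_j-\zeta}+\frac{p_l-p_j}{(p_j-\zeta)^2}=\frac{(p_l-p_j)^2}{(p_j-\zeta)^2(p_l-\zeta)} .
\end{gather*}
The linear parts of the drifts contribute $-N^{-1}\sum_{j,k}(\phi+x\phi'/2)U_{jk}\le0$. Hence the drift of $\mathcal M$ is at most
\begin{multline}\label{drift}
2\sum_{j,k}U_{jk}\im\Big[\frac1{(x-i\ell)^2}\sum_{l\ne j}\frac{1+e_{jl}/4}{p_l-\zeta_k}\Big]-2\sum_ke_k\im\mathfrak m_k\\
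+\frac2\beta\sum_{j,k}U_{jk}\phi''(x)+b\cdot\nabla_y\mathcal M .
\end{multline}
If the sum over $l$ is replaced by $i\im\mathfrak m_k$, the first line becomes $-2\mathcal D$, where
\begin{equation}\label{diss}
\mathcal D=\sum_{j\ne k}U_{jk}\Big[c_{jk}-\frac{x^2-\ell^2}{(x^2+\ell^2)^2}\Big]\im\mathfrak m_k .
\end{equation}
The bracket is nonnegative, and it is at least $c_{jk}$ when $|x|\le\ell$.

(iii) \emph{Error terms.} There are four kinds.

First, the missing summand $l=j$ and the term with $\phi''$ are at most $C\ell^{-1}\sum_{j,k}U_{jk}/(x^2+\ell^2)\le C\mathcal E/\ell$.

Second, the terms with $e_{jl}$ are at most $\ell^{-1}\sum_je_j\sum_kU_{jk}/(x^2+\ell^2)$. We have $N|\gamma_j-\gamma_k|\ge c|j-k|^{2/3}(\rho_j^{-1}+\rho_k^{-1})$. Rigidity and $U_{jk}\le4x^2$ therefore give $U_{jk}/x^2\prec|j-k|^{-4/3}$. So these terms are $\prec\mathcal E/\ell$.

Third, after symmetrization, the real parts of $\mathfrak m_k$ contribute
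\[
2\sum_{j,k}U_{jk}\,\re(\mathfrak m_k-\mathfrak m_j)\,\frac{x\ell}{(x^2+\ell^2)^2}.
\]
By rigidity, $|\mathfrak m_k-m(\zeta_k/N)|\prec1/\ell$, where $m$ is the Stieltjes transform of the semicircle law. Since $|m'(E+i\eta)|\le C\eta^{-1/2}$, we get $|\mathfrak m_k-\mathfrak m_j|\prec\ell^{-1}+|x|(N\ell)^{-1/2}$. As $\ell^3\le N$, this contribution is also $\prec\mathcal E/\ell$.

Fourth, $|x\phi'|\le2\phi$ gives $|\partial\mathcal M/\partial y_j|\le8\sum_k\phi(x)|w_j-w_k|$. Since $\sum_k\phi(x)=\im\mathfrak m_j\prec1$, we have $|\nabla_y\mathcal M|^2\prec\mathcal M\le\ell\mathcal E$.

Taking the mean of Eq.~\eqref{drift} and using Eqs.~\eqref{fisher} and \eqref{basic}, we conclude that
\[
\E\mathcal D\prec\frac N{T\ell}+\Big(\frac{\ell N}T\Big)^{1/2}\frac{\sqrt N}T=2NT^{-4/3}.
\]

(iv) \emph{Conclusion.} Fix $\eps>0$, and suppose that $\rho_j\ge N^\eps/\ell$. By rigidity, $p_{j+1}-p_j\le\ell$, and at least $c\rho_j\ell$ points $p_l$ lie within distance $\ell$ of $p_j$. Thus $\im\mathfrak m_j\ge c\rho_j$, and $\rho_je_{j,j+1}$ is bounded by a constant times a term of Eq.~\eqref{diss}. The other indices contribute at most $N^\eps\mathcal E/\ell$ to $X=\sum_j\rho_je_{j,j+1}$. So $X\le C\mathcal D+N^\eps\mathcal E/\ell$, and the claim follows.
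\end{proof}

\subsection{Smoothed observables}

The function $F=F_\omega$ is not smooth where levels collide. We regularize it through the counting function, in the spirit of Ref.~\cite{LLM}. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\chi$ be smooth and supported in $(-1,1)$, with $\chi(0)=1$. For $N^{-1/5}\le\delta\le1$ define
\begin{gather*}
\mathcal N_\delta(E)=\sum_k\vartheta\Big(\frac{E-y_k}\delta\Big),\qquad\Psi(u)=\sum_{j=1}^{N-1}z^j\rho_j\chi(u-j),\\
F^\delta=\int\Psi(\mathcal N_\delta(E))\,dE,\qquad Y^\delta=\frac1\delta\int\vartheta\big(\mathcal N_\delta(E+3\delta)-\mathcal N_\delta(E)-1\big)\,dE .
\end{gather*}

\begin{lemma}\label{smooth}
The functions $F^\delta$ and $Y^\delta$ are $\delta$-regular and depend only on the gaps. Moreover,
\begin{equation}\label{deriv}
\Big|\frac{\partial(F^\delta-F)}{\partial g_j}\Big|\le Cn_*^2\,\rho_j\one_{\{g_j<\delta\}},\qquad\frac{Q_\delta}{n_*}\le Y^\delta\le4Q_{4\delta}.
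\end{equation}
\end{lemma}
\begin{proof}
Let $\eta=\delta/N$ and $B=\partial H/\partial h_a$. Then $\partial\mathcal N_\delta(E)/\partial h_a=\Tr B\varphi(H)$, where $\varphi$ is a bump of width $\eta$ and height $O(1/\eta)$. Write $\varphi(H)$ by the Helffer--Sj\"ostrand formula, using an extension $\tilde\varphi$ supported in a square of side $O(\eta)$ with $|\bar\partial\tilde\varphi(\zeta)|\le C_k\eta^{-2}(|\im\zeta|/\eta)^k$. Differentiating $k-1$ more times produces $\Tr(B(H-\zeta)^{-1})^k$ in the integrand. For $|\im\zeta|\le1/N$, the spectral theorem bounds the resolvent entries by $2\Gamma/(N|\im\zeta|)$. Hence $|\partial^k\mathcal N_\delta/\partial h_a^k|\le C_k(\Gamma/\delta)^k$, and regularity follows from the chain rule.

Let $\mathcal N^>$ be the part of $\mathcal N_\delta$ with $k>j$. Translating these points gives
\[
\frac{\partial F^\delta}{\partial g_j}=-\int_{y_{j+1}}^\infty\Psi'(\mathcal N_\delta)\,d\mathcal N^>.
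\]
For $E\ge y_j+\delta$ we have $\mathcal N_\delta=j+\mathcal N^>$. If $g_j\ge\delta$, the derivative is therefore $\Psi(j)=\partial F/\partial g_j$. Otherwise it equals $\Psi(\mathcal N_\delta(y_j+\delta))$ minus the integral over $[y_{j+1},y_j+\delta]$. On that interval $|\mathcal N_\delta-j|\le n_*$ and $\mathcal N^>\le n_*$, while $|\Psi|+|\Psi'|\le Cn_*\rho_j$. This proves the first bound.

If $g_j<\delta$, the integrand of $Y^\delta$ equals $1$ on $[y_j-\delta,y_j]$, and no point lies in more than $n_*$ of these intervals. The integrand vanishes unless $(E-\delta,E+3\delta)$ contains two points. These two facts give the second bound.
\end{proof}

\subsection{Proof of Theorems~\ref{wig} and \ref{main}}

\begin{proof}[Proof of Theorem~\ref{wig}]
All estimates are uniform in $\omega$. Put $\delta_i=N^{-i/100}$ and decompose $F=\sum_{i=1}^{18}Z_i$, where
\[
Z_1=F^{\delta_1},\qquad Z_i=F^{\delta_i}-F^{\delta_{i-1}}\quad(2\le i\le17),\qquad Z_{18}=F-F^{\delta_{17}}.
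\]
Write $Z^\circ=Z-\E Z(G)$, and let $\|\cdot\|_H$ and $\|\cdot\|_G$ be the $L^2$ norms in the two ensembles.

(i) \emph{Gaussian bounds.} By Proposition~\ref{equi}, $\|F^\circ\|_G^2\le CN$. By Eqs.~\eqref{bl} and \eqref{deriv} and Lemma~\ref{small}, $\|(F^\delta-F)^\circ\|_G^2\prec N\delta^4$. Hence
\begin{equation}\label{gauss}
\|Z_i^\circ\|_G\prec N^{0.48}\qquad(2\le i\le18).
\end{equation}

(ii) \emph{The regular pieces.} For $i\le17$, the function $Z_i$ is $\delta_i$-regular. Proposition~\ref{signed} prescribes the time $T_i=N^{0.99}\delta_i^4\ge N^{0.31}$. Let $A$ be admissible for this time, and use the coupling of Proposition~\ref{coupling}. We integrate Eq.~\eqref{deriv} along the segment from $y'$ to $y$, which consists of rigid configurations. For $i=1$ this gives
\[
|Z_1(y)-Z_1(y')|^2\prec\Big(\sum_j\rho_j|g_j-g_j'|\Big)^2\le X\sum_j\rho_jg_jg_j'\prec NX .
\]
For $i\ge2$, put $\delta=\delta_{i-1}$ and note that
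\[
|\min(g,\delta)-\min(g',\delta)|\le\delta|\log(g/g')|\le\delta|g-g'|/\sqrt{gg'} .
\]
With Lemma~\ref{small}, this gives
\[
|Z_i(y)-Z_i(y')|^2\prec\Big(\sum_j\rho_j|\min(g_j,\delta)-\min(g'_j,\delta)|\Big)^2\le\delta^2(Q_\delta+Q'_\delta)X\prec N\delta^4X .
\]
Since $\delta_0=1$ and $N\delta_{i-1}^4=N^{0.05}T_i$, in both cases
\[
\E|Z_i(y)-Z_i(y')|^2\prec N^{1.05}T_i^{-1/3}\le N^{0.95}.
\]
Now apply Proposition~\ref{signed} to $Z_1^\circ$ and to each $|Z_i^\circ|^2$. Together with Eq.~\eqref{gauss}, it yields
\[
|\E Z_1^\circ(H)|\prec N^{0.48},\qquad\big|\|Z_1^\circ\|_H^2-\|Z_1^\circ\|_G^2\big|\prec N^{0.98},\qquad\|Z_i^\circ\|_H\prec N^{0.48}\quad(2\le i\le17).
\]

(iii) \emph{The last piece.} Let $\delta=\delta_{17}$. By Eq.~\eqref{deriv}, $Z_{18}$ equals a constant $r$ when all gaps are at least $\delta$. Increasing the small gaps to $\delta$ does not increase $n_*$, so
\[
|Z_{18}-r|\le Cn_*^2\,\delta Q_\delta\le Cn_*^3\,\delta Y^\delta .
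\]
Lemma~\ref{small} and Proposition~\ref{signed}, applied to $(Y^\delta)^2$, give $\|Y^\delta\|_H+\|Y^\delta\|_G\prec N\delta^2$. Therefore $\|Z_{18}^\circ\|_H\prec N\delta^3=N^{0.49}$.

Adding the pieces, we find $|\E F^\circ(H)|\prec N^{0.49}$ and $\big|\|F^\circ\|_H^2-\|F^\circ\|_G^2\big|\prec N^{0.99}$. Thus $|P_N^H-P_N^G|\prec N^{-1/100}$, and Lemma~\ref{reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for class {\rm(W)}]
The GOE and GUE belong to class (I), for which the theorem was proved in Section~\ref{sec-gas}. Theorem~\ref{wig} transfers it to class (W).
\end{proof}

\end{document}
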